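\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{{\rm op}}
\newcommand{\fac}{{\rm fac}}
\newcommand{\ab}{{\rm abs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\title{Convergence of the virial series for non-integrable\\ oscillating pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical particles in $\R^d$ with a superstable pair potential that need not be absolutely integrable at infinity. Temperedness is replaced by a mild regularity condition on the Fourier transform of the tail. We prove that the virial coefficients obey a geometric bound, uniformly in the volume, and have a thermodynamic limit. At low density the resulting series give the pressure and the canonical Helmholtz free energy with free boundary conditions. The theorem holds at every temperature. It covers the Friedel tail $\cos(2k_F|x|)/|x|^3$ of liquid metals, and oscillating potentials of size $|x|^{-s}$ for every $s>d/2$. The exponent $d/2$ cannot be lowered. The proof rests on a maximum principle for the flow of the pair correlation at fixed complex density.
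\end{abstract}

\section{Introduction}

The virial series expresses the pressure of a gas in powers of its density. Its convergence was established by Lebowitz and Penrose \cite{LP} in 1964, after the work of Groeneveld, Penrose and Ruelle \cite{Gr,Pe,Ru1} on the series in the activity. The pair potential $V$ is required to be stable and tempered, the latter meaning that
\[
C(\beta)=\int_{\R^d}|e^{-\beta V(x)}-1|\,dx<\infty .
\]
Pulvirenti and Tsagkarogiannis \cite{PT} later derived the expansion directly in the canonical ensemble. Morais and Procacci \cite{MP}, whose paper is our starting point, did so with free boundary conditions under these two hypotheses alone.

The bounds on the radius of convergence have since been improved in several ways \cite{PY,NF,JKT,Sc}. For repulsive tempered potentials, analyticity along the positive axis is now known well beyond the disc of convergence of the activity series \cite{MiP,GJ}. All these results assume $C(\beta)<\infty$.

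This assumption excludes a basic class of simple fluids. The effective potential between two ions in a metal behaves at large distance like $\cos(2k_F|x|+\varphi)/|x|^3$ \cite{Fr,HM}. This tail is not absolutely integrable in $\R^3$, although its oscillations make the energy extensive. Tree graph estimates and the Kirkwood--Salsburg equations take the absolute value of the Mayer function, and so they give radius zero.

Some non-integrable interactions have been treated through their special structure. Coulomb systems are controlled by screening \cite{BF}, and dipole gases by the renormalization group for gradient fields \cite{GK,BY}; see \cite{PPNM} for the difficulties of a direct approach to their Mayer series. Fr\"ohlich and Zegarli\'nski \cite{FZ} treated long-range spin glasses at high temperature using the independence of the couplings. For Ising models, a small operator norm of the coupling matrix implies functional inequalities \cite{BB,EKZ}, which are statements about real parameters. We know of no convergence theorem for the virial series of a general class of non-integrable potentials, or of the Friedel potential.

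In this paper we prove such a theorem. Cut the tail of the potential into pieces $v_k$ living at distance about $2^k$. Temperedness asks that the $L^1$ norms of the pieces be summable. We ask only that their Fourier transforms be $o(k^{-4})$ in a weighted supremum norm. This lowers the admissible decay exponent from $d$ to $d/2$.

The proof follows the pair correlation function as the tail is switched off at fixed complex density. It obeys a nonlinear heat equation, of the type used in liquid state theory \cite{PR} and, at fixed activity, by Brydges and Kennedy \cite{BK}. Switching off the tail amounts to letting the density diffuse, and a free diffusion would leave the region of small densities. We prevent this by imposing one linear constraint on the noise for each dyadic cube. The constraints leave behind an interaction which is locally of bounded rank on every scale. For such an interaction little is lost by taking absolute values, and it can be treated by majorants. The idea of constraining a diffusion so that only a low rank interaction survives comes from Eldan, Koehler and Zeitouni \cite{EKZ}, who used it for real Ising measures. Constrained walks are also a standard tool in discrepancy theory \cite{LM}. Here the diffusion is complex and multiscale, and it is used to exclude zeros of the partition function.

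\section{Notations and results}

\subsection{The particle system: notations and assumptions}

Let $d\ge1$ and let $V:\R^d\to\R\cup\{+\infty\}$ be even and Borel measurable. The \emph{cells} are the cubes $\Delta_i=i+[0,1)^d$, $i\in\Z^d$. Given points $x_1,\dots,x_N$, we denote by $N_i$ the number of them in $\Delta_i$. For a continuous function $v$ of compact support, with Fourier transform $\hat v$, put
\[
[v]=\sup_{p\in\R^d}\,(1+|p|)^{d+1}|\hat v(p)| .
\]
We make two assumptions.
\begin{itemize}
\item[A.] Superstability: there are $A>0$ and $B\ge0$ such that, for all $N$ and all $x_1,\dots,x_N$,
\[
U(x_1,\dots,x_N)=\sum_{l<l'}V(x_l-x_{l'})\ge A\sum_iN_i^2-BN .
\]
\item[B.] Oscillating tail: $V=V_0+\sum_{k\ge1}v_k$. Here $V_0(x)=O(|x|^{-d-\gamma})$ at infinity for some $\gamma>0$. Each $v_k$ is real, even, continuous and supported in $|x|\le2^k$, and
\[
\lim_{k\to\infty}k^4[v_k]=0 .
\]
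\end{itemize}
The series in B converges uniformly. Throughout, $\La=[0,L)^d$ with $L$ a positive integer, $|\La|=L^d$, and the inverse temperature $\beta>0$ is fixed. The partition functions with free boundary conditions are
\[
Z_\La(N)=\frac1{N!}\int_{\La^N}e^{-\beta U}dx,\qquad
\Xi_\La(z)=\sum_{N\ge0}\frac1{N!}\int_{\La^N}\prod_{l=1}^Nz(x_l)\,e^{-\beta U}dx,
\]
where the activity $z$ is a constant or a bounded function.

Let $f=e^{-\beta V}-1$. Let $D(x_0,\dots,x_n)$ be the sum, over the two-connected graphs on $\{0,\dots,n\}$, of the product of $f(x_l-x_{l'})$ over the edges. A single edge counts as two-connected. Put
\begin{equation}\label{eq:betan}
\psi_{n,\La}(x)=\frac1{n!}\int_{\La^n}D(x,x_1,\dots,x_n)\,dx_1\cdots dx_n,\qquad
\beta_n(\La)=\frac1{|\La|}\int_\La\psi_{n,\La}(x)\,dx .
\end{equation}
The $\beta_n(\La)$ are the irreducible cluster integrals. We shall use Mayer's theorem, an identity of formal power series which holds on any finite measure space and for any bounded symmetric Mayer function (see \cite{HM,JKT}). It says that the activity producing the density profile $\rho$ is $z=\rho e^{-\psi}$, with
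\begin{equation}\label{eq:mayer}
\psi(x)=\sum_{n\ge1}\frac1{n!}\int D(x,\cdot)\,\rho^{\otimes n},\qquad
\log\Xi(z)=\int\rho-\sum_{n\ge1}\frac n{(n+1)!}\int D\,\rho^{\otimes(n+1)} .
\end{equation}

\subsection{Results: a theorem without temperedness}

\begin{theorem}\label{thm}
Let $V$ satisfy {\rm A} and {\rm B}, and let $\beta>0$. There is $\rho^*>0$ such that the following statements hold.
\begin{itemize}
\item[i)] For all $n\ge1$ and all $\La$ we have $|\beta_n(\La)|\le(\rho^*)^{-n}$. The limits $\beta_n=\lim_{L\to\infty}\beta_n(\La)$ exist.
\item[ii)] Let $0<\rho<\rho^*$ and $z(\rho)=\rho\exp(-\sum_{n\ge1}\beta_n\rho^n)$. Then
\begin{equation}\label{eq:P}
\beta P=\lim_{L\to\infty}\frac1{|\La|}\log\Xi_\La(z(\rho))=\rho-\sum_{n\ge1}\frac n{n+1}\,\beta_n\rho^{n+1}.
\end{equation}
In particular, the pressure extends to an analytic function of the activity near $z=0$.
\item[iii)] For $0<\rho<\rho^*$ the Helmholtz free energy per unit volume exists and is given by
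\begin{equation}\label{eq:F}
\beta F(\rho)=-\lim_{\substack{L\to\infty\\ N/|\La|\to\rho}}\frac1{|\La|}\log Z_\La(N)=\rho(\log\rho-1)-\sum_{n\ge1}\frac{\beta_n}{n+1}\,\rho^{n+1}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Remark 1.} Assumption B holds when the Fourier transform of the tail $V_1=V-V_0$ is H\"older continuous, in the sense that for some $\alpha>0$
\[
|\hat V_1(p)|+\frac{|\hat V_1(p)-\hat V_1(p')|}{|p-p'|^\alpha}\le{\rm const}\,(1+|p|)^{-d-1},\qquad0<|p-p'|\le1 .
\]
Indeed, cut $V_1$ with a smooth radial dyadic partition of unity. For $k\ge2$, $\hat v_k$ is the convolution of $\hat V_1$ with a Schwartz function of integral zero, rescaled to width $2^{-k}$. Hence $[v_k]=O(2^{-\alpha k})$.

Assumption A follows from B if $V_0$ is bounded below and either has a hard core or is at least a positive multiple of $|x|^{-d-\gamma}$ near the origin. Such a $V_0$ is superstable with arbitrarily large $A$, while the energy of the tail is $O(\sum_iN_i^2)$ by \eqref{eq:energy} and \eqref{eq:sob} below.

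\medskip\noindent{\bf Remark 2.} The theorem applies to the tail $\cos(\omega|x|+\varphi)\,|x|^{-s}$, $\omega>0$, whenever $s>(d+1)/2$. This includes the Friedel potential, $s=d=3$. Use the same partition of unity. If $\omega/2\le|p|\le2\omega$, polar coordinates and the decay of the Fourier transform of the sphere give $\hat v_k(p)=O(2^{k((d+1)/2-s)})$. For the other $p$, the gradient of the phase $\pm\omega|x|-p\cdot x$ is comparable in size to $1+|p|$. Integration by parts then gives decay faster than any power of $2^k(1+|p|)$.

\medskip\noindent{\bf Remark 3.} Let $s>d/2$, let $g$ be a smooth even bump function, and let $\sigma_j=\sigma_{-j}$ be otherwise independent random signs. The tail $\sum_{j\in\Z^d\setminus\{0\}}\sigma_j|j|^{-s}g(x-j)$ almost surely satisfies B, because the Salem--Zygmund inequality \cite[Ch.~6]{Ka} gives $[v_k]=O(\sqrt k\,2^{k(d/2-s)})$.

The exponent $d/2$ is optimal. Add to a hard core the tails $V_1$ and $-V_1$ in turn, with $V_1$ bounded and not square integrable. Since $e^t+e^{-t}-2\ge t^2$, the sum of the two coefficients $\beta_1(\La)$ tends to infinity.

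\medskip\noindent{\bf Remark 4.} The ring graph on $n$ vertices has weight $(2\pi)^{-d}\int\hat f^{\,n}$, and these weights obey a geometric bound only if $\hat f$ is bounded. Assumption B is stronger than a uniform bound on the $[v_k]$ by a power of the logarithm of the distance. We do not know whether this factor can be removed. The dipole interaction lies in the gap and is not covered. We also need superstability rather than stability, and we make no attempt to optimize $\rho^*$.

\section{Proof of Theorem 1}

Most of the proof concerns particles whose positions lie in a finite set, with estimates that do not depend on the set. We return to the continuum in Section \ref{sec:i}. The letter $C$ denotes constants that depend only on $d$.

\subsection{Particles on a finite set: the main estimate}

Let $X\subset\R^d$ be finite, $X_i=X\cap\Delta_i$ and $I=\{i:X_i\ne\emptyset\}$. Fix an integer $\kappa\ge1$ such that $2^\kappa$ is at least the $\ell^\infty$ diameter of $I$. For $u,v\in\C^X$ put $\langle u,v\rangle=\sum_xu_xv_x$ and
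\[
m_i(u)=\sum_{x\in X_i}|u_x|,\quad m(u)=\max_im_i(u),\quad
|u|_{2,1}^2=\sum_im_i(u)^2,\quad|v|_{2,\infty}^2=\sum_i\max_{x\in X_i}|v_x|^2 .
\]
The last two norms are dual to each other. The pointwise product satisfies $|uv|_{2,1}\le m(u)|v|_{2,\infty}$. In matrix products, the vectors denoted by $\rho$ and $G$ stand for diagonal matrices.

For a complex matrix $M$ on $X$, let $\bar M$ be the matrix on $I$ with entries $\bar M_{ij}=\max_{x\in X_i,\,y\in X_j}|M_{xy}|$. We use three norms:
\begin{itemize}
\item $|M|_\op$ is the supremum of $|\langle u,Mv\rangle|$ over $|u|_{2,1},|v|_{2,1}\le1$;
\item $|M|_\fac$ is the infimum of $\|F_1\|\,\|F_2\|$ over the factorizations $M=F_1F_2^T$, where $F_1,F_2$ map a Euclidean space $\C^n$ to $(\C^X,|\cdot|_{2,\infty})$;
\item $|M|_\ab$ is the operator norm of $\bar M$ on $\ell^2(I)$.
\end{itemize}
All three are invariant under transposition, and the first is the smallest. We say that $M$ has \emph{range} $\ell$ if $\bar M_{ij}=0$ for $|i-j|_\infty>\ell$. For $\bullet\in\{\op,\fac,\ab\}$ define the norm
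\[
\|M\|_\bullet=\min\Big\{\max_kk^4|M_k|_\bullet:\ M=\sum_{k=1}^\kappa M_k,\ M_k\text{ of range }2^k\Big\}.
\]
Note that $|M|_\bullet\le2\|M\|_\bullet$. Matrices on $I$ are normed as if each cell contained one point.

\begin{lemma}\label{lem:norms}
\begin{itemize}
\item[a)] If $M_k$ has range $2^{k+2}$ and $|M_k|_\bullet\le tk^{-4}$, then $\|\sum_{k=1}^\kappa M_k\|_\bullet\le Ct$.
\item[b)] $\|M\rho M'\|_\bullet\le Cm(\rho)\|M\|_\op\|M'\|_\bullet$ for $\bullet\in\{\op,\fac\}$. For matrices on $I$, $\|MM'\|_\ab\le C\|M\|_\ab\|M'\|_\ab$.
\item[c)] If $\bar M\le Q$ entrywise, then $\|M\|_\ab\le\|Q\|_\ab$. Also $\|\bar M\|_\ab=\|M\|_\ab$.
\item[d)] If $G$ is a random vector and $M$ a random matrix, both taking finitely many values, then
$\|\E[GMG]\|_\op\le\max_x\E|G_x|^2\cdot\max\|M\|_\op$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Give $M_k$ the new index $\min(k+2,\kappa)$. At most three terms receive the same index, and the weights grow by a factor of at most $3^4$.

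b) The corresponding inequalities for the norms $|\cdot|_\bullet$ hold with $C=1$. Decompose both factors, and collect the products in which the larger index is $k$. Their sum has range $2^{k+1}$, so a) applies.

c) A decomposition $Q=\sum Q_k$ gives one of $M$, by setting $(M_k)_{xy}=M_{xy}(Q_k)_{ij}/Q_{ij}$ on $X_i\times X_j$, or zero if $Q_{ij}=0$. Conversely, $M=\sum M_k$ implies $\bar M\le\sum\bar M_k$.

d) By Minkowski's inequality, $\E|Gu|_{2,1}^2\le\max_x\E|G_x|^2\,|u|^2_{2,1}$. Decompose each value of $M$ optimally and apply the Cauchy--Schwarz inequality to $\E\langle Gu,M_kGv\rangle$.
\end{proof}

Let $\phi:X\times X\to\R\cup\{+\infty\}$ be a symmetric reference potential. We assume that for some $a,b,\gamma>0$, and all sequences in $X$ with repetitions allowed,
\begin{equation}\label{eq:ref}
\sum_{l<l'}\phi(x_l,x_{l'})\ge a\sum_iN_i^2-bN,\qquad\min\{1,|\phi(x,y)|\}\le b\,(1+|x-y|)^{-d-\gamma}.
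\end{equation}
For $z\in\C^X$ and a complex symmetric matrix $W$ put
\[
\Xi(z,W)=\sum_{N\ge0}\frac1{N!}\sum_{x_1,\dots,x_N\in X}z_{x_1}\cdots z_{x_N}\prod_{l<l'}e^{-\phi(x_l,x_{l'})+W_{x_lx_{l'}}} .
\]
Since
\begin{equation}\label{eq:energy}
\Big|\sum_{l<l'}W_{x_lx_{l'}}\Big|\le\frac12|W|_\op\Big(\sum_iN_i^2+N\Big),
\end{equation}
the function $\Xi$ is holomorphic for $z\in\C^X$ and $|W|_\op<2a$. With $\partial_x=\partial/\partial z_x$, define near $z=0$
\[
e^{\psi_x}=\partial_x\log\Xi,\qquad\rho_x=z_xe^{\psi_x},\qquad
h_{xy}=\frac{\Xi\,\partial_x\partial_y\Xi}{\partial_x\Xi\,\partial_y\Xi}-1,
\]
with $\psi=0$ at $z=0$. Thus $\rho$ is the density and $h$ is the pair correlation. The map $z\mapsto\rho$ is invertible near zero, so we may regard $\psi$ and $h$ as functions of $(\rho,W)$. The direct correlation is $c_{xy}=\partial\psi_x/\partial\rho_y$. Differentiation gives $d\psi_x=\sum_yh_{xy}(d\rho_y-\rho_y\,d\psi_y)$, which is the Ornstein--Zernike relation
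\begin{equation}\label{eq:OZ}
c=(1+h\rho)^{-1}h,\qquad(1+h\rho)^{-1}=1-c\rho .
\end{equation}
Both $h$ and $c$ are symmetric.

\begin{proposition}\label{prop}
There are $\eps\in(0,a/4]$, depending only on $d$ and $a$, and $r,K>0$, depending only on $d,a,b,\gamma$, with the following property. If $\|W\|_\fac\le\eps$, then $\psi$, $h$ and $c$ extend holomorphically to a neighbourhood of $\{\rho\in\C^X:m(\rho)\le r\}$. For $m(\rho)\le r$,
\[
\Xi(\rho e^{-\psi},W)\ne0,\qquad|h|_\op\le K,\qquad|c|_\op\le K .
\]
\end{proposition}

The proposition gives no uniform bound on the individual $\psi_x$, since the mean field $\sum_yW_{xy}\rho_y$ can be arbitrarily large. This is the reason for working at fixed density: the mean field does not appear in the following equation.

\begin{lemma}\label{lem:flow}
Let $\dot W$ be symmetric and $S=(1+h\rho)\dot W(1+\rho h)$. The derivative of $h$ in the direction $\dot W$, at fixed $\rho$, is
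\begin{equation}\label{eq:flow}
\dot h=S+\mathcal L_Sh,\qquad
(\mathcal L_Sh)_{xy}=\frac12\sum_{x',y'}S_{x'y'}\,\frac{\partial^2}{\partial G_{x'}\partial G_{y'}}\Big[G_x\,h_{xy}(G\rho,W)\,G_y\Big]_{G=1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta_x=z_x\partial_x$. The operator
\[
\mathcal A=\partial_{\dot W}-\frac12\sum_{x,y}\dot W_{xy}\vartheta_x\vartheta_y+\frac12\sum_x\dot W_{xx}\vartheta_x
\]
annihilates every term of the series for $\Xi$. It therefore annihilates $\Xi$, $\vartheta_x\Xi$ and $z_xz_y\partial_x\partial_y\Xi$. Hence the conjugated operator $\Xi^{-1}\mathcal A\,\Xi$ annihilates $1$, $\rho_x$ and $\rho_x\rho_y(1+h_{xy})$.

Pass to the variables $(\rho,W)$. Then $\vartheta_x=\sum_y\chi_{xy}\,\partial/\partial\rho_y$ with $\chi=\rho+\rho h\rho$, and $\chi\dot W\chi=\rho S\rho$. The conjugated operator becomes
\[
\partial_{\dot W}-\frac12\sum_{x',y'}\rho_{x'}S_{x'y'}\rho_{y'}\frac{\partial^2}{\partial\rho_{x'}\partial\rho_{y'}}
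\]
plus terms of order at most one in $\partial/\partial\rho$. These terms vanish, because the operator annihilates $1$ and every $\rho_x$. Apply it to $\rho_x\rho_y(1+h_{xy})$ and divide by $\rho_x\rho_y$.
\end{proof}

\subsection{Interactions for which absolute values can be taken}

\begin{lemma}\label{lem:abs}
There are $r_1,K_1>0$, depending only on $d,a,b,\gamma$, with the following property. Let $R$ be symmetric with $\|R\|_\ab\le a/4$. Then the Taylor series of $h(\cdot,R)$ converges absolutely for $m(\rho)\le r_1$, and its sum satisfies $\|h(\rho,R)\|_\ab\le K_1$.
\end{lemma}

This does not follow from the classical theory, because the row sums of $\bar R$ are not bounded uniformly in $X$.

\begin{proof}
For $w\in[0,\infty)^X$ and a formal power series $g$, let $\{g\}_w$ be the value at $w$ of the series whose coefficients are the moduli of those of $g$. This quantity is submultiplicative. For a matrix $M$ of series, let $\{M\}_w$ be the matrix on $I$ with entries $\max_{x\in X_i,\,y\in X_j}\{M_{xy}\}_w$. Let $J_{xy}=1$ if $x$ and $y$ lie in the same cell, and $J_{xy}=0$ otherwise. We interpolate along
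\[
W_t=a(1-t)J+tR,\qquad0\le t\le1 ,
\]
for which $|W_t|_\op\le a$.

\emph{Step 1: $t=0$.} The real potential $\phi'=\phi-aJ$ is stable with constant $b$. The tree graph inequality of \cite{PY} states that, for $n$ given points, the sums over connected graphs $g$ and over trees $T$ satisfy
\[
\Big|\sum_g\prod_{\{l,l'\}\in g}(e^{-\phi'(x_l,x_{l'})}-1)\Big|\le e^{bn}\sum_T\prod_{\{l,l'\}\in T}(1-e^{-|\phi'(x_l,x_{l'})|}).
\]
Let $Q_{ij}$ be the maximum of $1-e^{-|\phi'|}$ on $X_i\times X_j$. By \eqref{eq:ref}, the row sums of $Q$ and the norm $\|Q\|_\ab$ are bounded by some $q_0=q_0(d,a,b,\gamma)$. Put $m'=2e^bm(w)$ and
\[
\tau=\sum_{n\ge0}\frac{(n+1)^{n-1}}{n!}(q_0m')^n=1+O(m(w)).
\]
Summing over trees we get, for the series in $z$,
\[
\{\partial_x\log\Xi-1\}_{2w}\le e^b(\tau-1),\qquad
\{\partial\partial\log\Xi\}_{2w}\le e^{2b}\tau^2\sum_{l\ge1}(m'\tau)^{l-1}Q^l .
\]
In the second bound $l$ is the length of the path between the two marked vertices, and each vertex of the path carries a rooted tree.

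If $m(w)$ is small, the first bound is at most $1/2$. The iteration $z_x\mapsto\rho_x/\partial_x\log\Xi(z)$, started at $z=\rho$, determines the series $z(\rho)$ degree by degree. It preserves the inequalities $\{z_x\}_w\le2w_x$. Hence $\{h\}_w\le4\{\partial\partial\log\Xi\}_{2w}$. By Lemma \ref{lem:norms} there are $r_0,K_0>0$ such that
\[
\|\{h(\cdot,W_0)\}_w\|_\ab\le K_0\qquad\text{if }m(w)\le r_0 .
\]

\emph{Step 2: the flow.} Put $K_1=e^a(K_0+2a)$ and $(w_t)_x=e^{a(1-t)/2}|\rho_x|$. Take $r_1$ so small that $m_0=m(w_0)\le r_0$. Discard in all series the terms of degree larger than some $n_0$. This is compatible with products and with \eqref{eq:flow}, and it makes $H(t)=\{h(\cdot,W_t)\}_{w_t}$ finite and Lipschitz in $t$.

We have $\dot W=R-aJ$. Thus $S=-aJ+S'$, where entrywise
\[
\{S'\}_{w_t}\le Q'(t):=(1+m_0H)(a+\bar R)(1+m_0H)-a .
\]
Here scalars stand for multiples of the identity on $I$. If $r_1$ is small enough, then as long as $\|H(t)\|_\ab\le2K_1$ we have $\|Q'(t)\|_\ab\le a/2$. The operator norm of $Q'(t)$ is then at most $a$.

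Consider a monomial $\rho_{x_1}\cdots\rho_{x_n}$ of $h_{xy}$. Put $x_{n+1}=x$ and $x_{n+2}=y$, and let $N_i$ count these $n+2$ points. The operator $\mathcal L_S$ multiplies the monomial by
\[
\sum_{l<l'}S_{x_lx_{l'}}=-\frac a2\Big(\sum_iN_i^2-n-2\Big)+\sum_{l<l'}S'_{x_lx_{l'}} .
\]
The first term is a real number. The second is a series, whose majorant is at most
\[
\frac12\sum_{i,j}N_iQ'_{ij}N_j\le\frac a2\sum_iN_i^2 .
\]
The weight of the monomial at $w_t$ has logarithmic derivative $-an/2$. These three contributions add up to at most $a$. Summing over the monomials, we obtain for almost every $t$
\[
\frac d{dt}\{h_{xy}\}_{w_t}\le\{S_{xy}\}_{w_t}+a\{h_{xy}\}_{w_t}.
\]
Therefore $H(t)\le e^a\big(H(0)+\int_0^t(a+Q'(t'))\,dt'\big)$ entrywise, and $\|H(t)\|_\ab\le K_1$. By continuity this bound holds up to $t=1$. Now let $n_0\to\infty$.
\end{proof}

\subsection{A constrained noise}

A \emph{$k$-block} is a nonempty set of the form $I\cap2^k(j+[0,1)^d)$, $j\in\Z^d$.

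\begin{lemma}\label{lem:noise}
Let $W$ be symmetric and $t=\|W\|_\fac$. For $i\in I$ and $1\le k\le\kappa$, let $\nu_i$ be a probability vector on $X_i$ and let $Y_{k,i}\ge0$. There are independent centred random vectors $\zeta^1,\dots,\zeta^\kappa\in\C^X$, taking finitely many values, such that:
\begin{itemize}
\item[a)] $\E|\langle u,\zeta^k\rangle|^2\le Ctk^{-4}|u|_{2,1}^2$ for all $u$;
\item[b)] $\sum_{i\in\Gamma}Y_{k,i}\langle\nu_i,\zeta^k\rangle=0$ for every $k$-block $\Gamma$ and every value of $\zeta^k$;
\item[c)] with $\zeta=\sum_k\zeta^k$ and $S=\E[\zeta\zeta^T]$, we have $\|S\|_\fac\le Ct$ and $\|S-W\|_\ab\le Ct$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=\sum_kW_k$, with $W_k$ of range $2^k$ and $|W_k|_\fac\le tk^{-4}$. After symmetrizing we may assume that each $W_k$ is symmetric. Fix $k$ and factor $W_k=F_1F_2^T$ with $\|F_1\|^2,\|F_2\|^2\le2tk^{-4}$. Let $g$ have independent entries, uniform on the fourth roots of unity, and put $\zeta'=(F_1g+F_2\bar g)/\sqrt2$, where $\bar g$ is the complex conjugate. Since $\E[gg^T]=0$ and $\E[g\bar g^T]=1$,
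\[
\E[\zeta'\zeta'^T]=W_k,\qquad\E|\langle u,\zeta'\rangle|^2\le2tk^{-4}|u|_{2,1}^2 .
\]

For each $k$-block $\Gamma$ on which $Y_{k,\cdot}$ is not identically zero, let $(\hat Y_i)_{i\in\Gamma}$ be its normalization in $\ell^2(\Gamma)$. Put
\[
\pi_\Gamma=\sum_{i\in\Gamma}\hat Y_i\nu_i,\qquad\pi^*_\Gamma=\sum_{i\in\Gamma}\hat Y_i\mathbf 1_{X_i},\qquad T=\sum_\Gamma\pi^*_\Gamma\pi_\Gamma^T .
\]
Then $|\pi_\Gamma|_{2,1}=|\pi^*_\Gamma|_{2,\infty}=\langle\pi_\Gamma,\pi^*_\Gamma\rangle=1$. The matrix $T$ is block diagonal and is a contraction for $|\cdot|_{2,\infty}$. Define $\zeta^k=(1-T)\zeta'$, independently for different $k$. Then a) holds, and $\langle\pi_\Gamma,\zeta^k\rangle=0$ gives b).

The matrix $S_k=\E[\zeta^k(\zeta^k)^T]=(1-T)W_k(1-T)^T$ has range $2^{k+2}$, and $|S_k|_\fac\le4tk^{-4}$. Moreover
\[
S_k-W_k=-TW_k-\big(TW_k(1-T)^T\big)^T .
\]
We claim that $|TM|_\ab\le5^{d/2}|M|_\op$ for every $M$ of range $2^{k+1}$. For $i\in\Gamma$ and $x\in X_i$, row $x$ of $TM$ is $\hat Y_iM^T\pi_\Gamma$. The vector $M^T\pi_\Gamma$ satisfies $|M^T\pi_\Gamma|_{2,\infty}\le|M|_\op$. It is supported in the union $\Gamma^+$ of the at most $5^d$ blocks around $\Gamma$. Hence for $p\in\ell^2(I)$
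\[
\big\|\overline{TM}\,p\big\|_{\ell^2}^2\le|M|_\op^2\sum_\Gamma\sum_{j\in\Gamma^+}|p_j|^2\le5^d|M|^2_\op\|p\|^2_{\ell^2},
\]
which proves the claim. It follows that $|S_k-W_k|_\ab\le Ctk^{-4}$. Since $S=\sum_kS_k$, Lemma \ref{lem:norms}\,a) gives c).
\end{proof}

\subsection{A maximum principle: proof of Proposition 1}

We first specify the analytic continuation. Given $\rho$, and $W$ with $|W|_\op<2a$, consider the ordinary differential equation
\begin{equation}\label{eq:ode}
\frac{d\psi_x}{dt}=\sum_y\big[(1+th\rho)^{-1}h\big]_{xy}\,\rho_y,\qquad\psi(0)=0,
\end{equation}
where $h$ is computed from $\Xi$ at $z=t\rho e^{-\psi(t)}$. Let $\mathcal U$ be the set of $(\rho,W)$ for which there is a solution on $[0,1]$ along which $\Xi$, all the $\partial_x\Xi$, and $\det(1+th\rho)$ are nonzero.

The set $\mathcal U$ is open and contains $\{\rho=0\}$. It is invariant under $\rho\mapsto t\rho$ for $0\le t\le1$, and so it is connected. The values at $t=1$ define holomorphic functions $\psi,h,c$ on $\mathcal U$. By \eqref{eq:OZ} they agree with the earlier ones near $\rho=0$. The identities $\partial_x\Xi=e^{\psi_x}\Xi$, $c=\partial\psi/\partial\rho$, \eqref{eq:OZ} and \eqref{eq:flow} therefore hold throughout $\mathcal U$.

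For $\lambda\ge0$, let $\Omega_\lambda$ be the set of \emph{states} $(\rho,W,R,Y,\theta)$, with $W,R$ symmetric, $Y_{k,i}\ge0$ and $0\le\theta\le1$, which satisfy
\begin{gather}
\|W\|_\fac\le\eps\theta,\qquad\|R\|_\ab\le\frac a4(1-\theta),\label{eq:O1}\\
\sum_{i\in\Gamma}Y_{k,i}\le2^{kd}\quad\text{for every $k$-block }\Gamma,\ 1\le k\le\kappa,\label{eq:O2}\\
m_i(\rho)\le\lambda e^{-\theta}\prod_{k=1}^\kappa(Y_{k,i})^{k^{-5/2}}\quad\text{for every }i\in I.\label{eq:O3}
\end{gather}
The interaction of a state is $W+R$. The matrix $W$ is the part still to be switched off, and $R$ collects what the constraints leave behind. The number $Y_{k,i}$ records the effect of the noise of scale $k$ on the cell $i$.

The set $\Omega_\lambda$ is compact. Since $\sum_kk^{-3/2}<3$, every state in it satisfies
\begin{equation}\label{eq:m}
m(\rho)\le8^d\lambda .
\end{equation}
The value of $h$ at a state means $h(\rho,W+R)$. We write $\Omega_\lambda\subset\mathcal U$ if all these pairs $(\rho,W+R)$ lie in $\mathcal U$.

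\begin{lemma}\label{lem:max}
There are $\mu=\mu(d)>0$ and $\eps=\eps(d,a)\in(0,a/4]$ with the following property. Suppose that $8^d\lambda<r_1$, that $\Omega_\lambda\subset\mathcal U$, and that $m(\rho)\|h\|_\op\le\mu$ on $\Omega_\lambda$. Then
\[
\|h\|_\op\le K_2:=e(K_1+1)\quad\text{on }\Omega_\lambda .
\]
\end{lemma}

\begin{proof}
For $\mu$ small, \eqref{eq:OZ} and Lemma \ref{lem:norms}\,b) give $\|c\|_\op\le2\|h\|_\op$.

Take a state at which the continuous function $e^{-\theta}(\|h\|_\op+1)$ is maximal on $\Omega_\lambda$. Suppose first that $\theta=0$. Then $W=0$, and by analytic continuation along the segment from $0$ to $\rho$, the value of $h$ is the sum of its Taylor series. By Lemma \ref{lem:abs} the maximum is at most $K_1+1$, and we are done. It remains to exclude $\theta>0$.

\emph{Step 1: a random move.} Choose probability vectors $\nu_i$ with $|\rho_x|=m_i(\rho)\nu_i(x)$ on $X_i$. Apply Lemma \ref{lem:noise} to $W,\nu,Y$, and put
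\[
\xi_{k,i}={\rm Re}\,\langle\nu_i,\zeta^k\rangle,\qquad
q_i=\frac12\sum_{x\in X_i}\nu_i(x)|\zeta_x|^2+\frac12\sum_kk^{5/2}\xi_{k,i}^2,\qquad
\dot W=(1-c\rho)S(1-\rho c).
\]
Part a) of that lemma gives
\begin{equation}\label{eq:var}
\E|\zeta_x|^2\le C\eps\theta,\qquad\E q_i\le C\eps\theta .
\end{equation}
For small $\delta>0$ define a random state by
\begin{gather*}
\rho'=G\rho,\qquad G_x=1+\sqrt\delta\,\zeta_x+\delta(\E q_i-q_i)\quad(x\in X_i),\\
Y'_{k,i}=Y_{k,i}\big(1+\sqrt\delta\,k^{5/2}\xi_{k,i}\big),\qquad\theta'=(1-\delta/2)\theta,\\
W'=(1-\delta)W-\delta(\dot W-S),\qquad R'=R-\delta(S-W).
\end{gather*}
Note that $W'+R'=W+R-\delta\dot W$. The set $X$ and the state are fixed, and the noise takes finitely many values. The errors $o(\delta)$ below may depend on all of these.

\emph{Step 2: every value of the new state lies in $\Omega_\lambda$.} By Lemmas \ref{lem:norms}\,b) and \ref{lem:noise}\,c),
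\[
\|\dot W-S\|_\fac\le C\mu\eps\theta,\qquad\|S-W\|_\ab\le C\eps\theta .
\]
So \eqref{eq:O1} is preserved if $C\mu\le1/2$ and $C\eps\le a/4$. The sums in \eqref{eq:O2} do not change, by Lemma \ref{lem:noise}\,b), and $Y'\ge0$ for small $\delta$.

Condition \eqref{eq:O3} is trivially preserved if $m_i(\rho)=0$. Otherwise all the $Y_{k,i}$ are positive. Since $|G_x|\le1+\sqrt\delta\,{\rm Re}\,\zeta_x+\delta(\frac12|\zeta_x|^2+\E q_i-q_i)+o(\delta)$, we have
\[
\log\frac{m_i(\rho')}{m_i(\rho)}\le\sqrt\delta\sum_k\xi_{k,i}-\frac\delta2\sum_kk^{5/2}\xi_{k,i}^2+\delta\,\E q_i+o(\delta).
\]
The logarithm of the right side of \eqref{eq:O3} changes by
\[
\sqrt\delta\sum_k\xi_{k,i}-\frac\delta2\sum_kk^{5/2}\xi_{k,i}^2+\frac{\delta\theta}2+o(\delta).
\]
By \eqref{eq:var}, condition \eqref{eq:O3} is preserved if $C\eps<1/2$ and $\delta$ is small.

\emph{Step 3: contradiction.} Let $h'$ be the value of $h$ at the new state. We have $\E G=1$ and $\E[(G-1)(G-1)^T]=\delta S+o(\delta)$. By \eqref{eq:OZ}, $(1+h\rho)\dot W(1+\rho h)=S$. Taylor's formula and Lemma \ref{lem:flow} give
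\[
\E[Gh'G]=h+\delta(\mathcal L_Sh-\dot h)+o(\delta)=h-\delta S+o(\delta).
\]
Moreover $\E|G_x|^2\le1+C\eps\theta\delta+o(\delta)$ and $\|S\|_\op\le C\eps\theta$. Lemma \ref{lem:norms}\,d) now yields
\[
\|h\|_\op+1\le\big(1+C\eps\theta\delta+o(\delta)\big)\max\,(\|h'\|_\op+1).
\]
On the other hand, by Step 2 and maximality, $\|h'\|_\op+1\le e^{-\delta\theta/2}(\|h\|_\op+1)$ for every value of the noise. If $C\eps<1/2$, these two inequalities are incompatible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume $\mu\le1/4$. Choose $\lambda_0>0$ with $8^d\lambda_0<r_1$ and $8^d\lambda_0\cdot2K_2\le\mu$. Call $\lambda\in[0,\lambda_0]$ \emph{good} if $\Omega_\lambda\subset\mathcal U$ and $\|h\|_\op\le K_2$ on $\Omega_\lambda$. By Lemma \ref{lem:max}, zero is good. The good values form an interval, because $\Omega_\lambda$ increases with $\lambda$.

Let $\lambda<\lambda_0$ be good. By compactness, for $\lambda'$ slightly larger than $\lambda$ we have $\Omega_{\lambda'}\subset\mathcal U$ and $\|h\|_\op\le2K_2$ on $\Omega_{\lambda'}$. By \eqref{eq:m} and Lemma \ref{lem:max}, $\lambda'$ is good.

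Now let $0<\lambda\le\lambda_0$, and suppose that all smaller values are good. Take a state in $\Omega_\lambda$. Replacing $\rho$ by $t\rho$ gives a state in $\Omega_{t\lambda}$. So \eqref{eq:ode}, with interaction $W+R$, has a solution on $[0,1)$, along which $\|h\|_\op\le K_2$ and $\|c\|_\op\le2K_2$. Hence $\psi(t)$ has a limit as $t\to1$. So has $\log\Xi$, because
\[
\frac d{dt}\log\Xi=\sum_x\rho_x-t\sum_{x,y}\rho_xc_{xy}\rho_y .
\]
Thus $\Xi$ and $\partial_x\Xi=e^{\psi_x}\Xi$ have nonzero limits. The limit of $1+th\rho$ is invertible, since $m(\rho)|h|_\op\le\mu<1$. The solution therefore extends to $t=1$, and $\lambda$ is good.

It follows that $\lambda_0$ is good. If $\|W\|_\fac\le\eps$ and $m(\rho)\le\lambda_0/e$, then the state with $R=0$, $Y\equiv1$ and $\theta=1$ lies in $\Omega_{\lambda_0}$. The proposition holds with $r=\lambda_0/e$ and $K=4K_2$.
\end{proof}

\subsection{The virial coefficients: proof of Theorem 1, part {\it i}}\label{sec:i}

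For every finite set $X$, the matrix with entries $v_k(x-y)$ has range $2^k$, and
\begin{equation}\label{eq:sob}
|v_k|_\fac\le C_0[v_k],\qquad C_0=C_0(d).
\end{equation}
To see this, consider the maps
\[
g\mapsto\int e^{\pm ip\cdot x}(1+|p|)^{-(d+1)/2}g(p)\,dp .
\]
They send $L^2$ boundedly into the Sobolev space $H^{(d+1)/2}(\R^d)$. By the local Sobolev inequality, the norm of that space controls $(\sum_i\sup_{\Delta_i}|\cdot|^2)^{1/2}$. Fourier inversion writes $v_k(x-y)$ as the composition of one of these maps, multiplication by $(2\pi)^{-d}(1+|p|)^{d+1}\hat v_k(p)$, and the transpose of the other. As $X$ is finite, $L^2$ may be replaced by a space of finite dimension. This proves \eqref{eq:sob}.

Put $a=\beta A/2$, and let $\eps=\eps(d,a)$ be given by Proposition \ref{prop}. By assumption B there is a positive sequence $\eta_j$, decreasing to zero, such that
\[
\beta C_0k^4[v_k]\le\eps\eta_j\qquad\text{for }k>j .
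\]
Fix $k_0$ with $\eta_{k_0}\le1/2$. For $j\ge k_0$ and complex $\tau$ with $|\tau|\le1/\eta_j$, put
\[
V^j=V_0+\sum_{k\le j}v_k,\qquad V^{j,\tau}=V^j+\tau\sum_{k>j}v_k,\qquad\phi=\beta V^{k_0}.
\]
Thus $V^{j,0}=V^j$ and $V^{j,1}=V$. Moreover
\begin{equation}\label{eq:split}
\beta V^{j,\tau}=\phi-\sum_{k>k_0}W_k,\qquad W_k\text{ of range }2^k,\qquad|W_k|_\fac\le\eps k^{-4}.
\end{equation}
By \eqref{eq:energy}, the energy due to $\sum_kW_k$ has modulus at most $2\eps\sum_iN_i^2\le\frac a2\sum_iN_i^2$. Taking $\tau=1$ and using assumption A, we see that $\phi$ satisfies \eqref{eq:ref} with this $a$ and some $b$. It matters here that $\eps$ does not depend on $b$. Let $r$ and $K$ be given by Proposition \ref{prop}.

Truncate the sum in \eqref{eq:split} at $k=\kappa$, and let $m(\rho)=1$. Since $c$ is the derivative of $\psi$, we have $|\psi(t\rho)|_{2,\infty}\le Kr|\rho|_{2,1}$ for complex $|t|\le r$. By Cauchy's estimate, the part of $\psi$ of degree $n$ satisfies
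\begin{equation}\label{eq:cauchy}
|\psi^{(n)}(\rho)|_{2,\infty}\le Kr^{1-n}|\rho|_{2,1}.
\end{equation}
By \eqref{eq:mayer}, $\psi^{(n)}$ is a polynomial in the values of the Mayer function. So we may let $\kappa\to\infty$, and \eqref{eq:cauchy} holds for $V^{j,\tau}$.

We now pass to the continuum. Fix one point in each cell of $\La$. Add $M$ independent uniform points in each cell, and let $X$ consist of all these points. Let $\rho$ be $1/M$ at the random points and zero at the fixed ones, so that $m(\rho)=1$ and $|\rho|_{2,1}=|\La|^{1/2}$. Since $D$ is bounded, at each fixed point $x$ the expectation of $\psi^{(n)}_x(\rho)$ tends to $\psi^{j,\tau}_{n,\La}(x)$ as $M\to\infty$. Here and below, superscripts indicate the potential used in \eqref{eq:betan}.

For functions on $\La$ put $\|g\|_\La^2=|\La|^{-1}\sum_{\Delta_i\subset\La}\sup_{\Delta_i}|g|^2$. The fixed points were arbitrary, so we have proved that
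\begin{equation}\label{eq:psibound}
\|\psi^{j,\tau}_{n,\La}\|_\La\le Kr^{1-n}.
\end{equation}
With $\tau=1$ this gives $|\beta_n(\La)|\le Kr^{1-n}\le(\rho^*)^{-n}$, where
\[
\rho^*=\min\{r/2,\,1/(4K)\}.
\]

The function in \eqref{eq:psibound} is holomorphic in $\tau$. The Schwarz lemma gives, uniformly in $\La$,
\begin{equation}\label{eq:lip}
\|\psi_{n,\La}-\psi^j_{n,\La}\|_\La\le2\eta_jKr^{1-n}.
\end{equation}
The Mayer function of $V^j$ is bounded and integrable. Hence, for fixed $j$ and $n$, $\psi^j_{n,\La}(x)$ is bounded uniformly in $x$ and $\La$. It tends to a constant $\beta^j_n$ as the distance from $x$ to the complement of $\La$ tends to infinity. Thus $\|\psi^j_{n,\La}-\beta_n^j\|_\La\to0$ as $L\to\infty$. By \eqref{eq:lip}, the $\beta^j_n$ form a Cauchy sequence in $j$, and their limit $\beta_n$ satisfies
\begin{equation}\label{eq:conv}
\lim_{L\to\infty}\|\psi_{n,\La}-\beta_n\|_\La=0 .
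\end{equation}
In particular $\beta_n(\La)\to\beta_n$. \hfill$\Box$

\subsection{The pressure: proof of Theorem 1, part {\it ii}}

We use an elementary fact. If $\Phi$ is convex on $[-T,T]$ with $T\ge1$, and $\Phi\le\Phi(0)+M$ there, then
\begin{equation}\label{eq:convex}
|\Phi(1)-\Phi(0)|\le M/T .
\end{equation}

Let $\rho$ now be a number with $|\rho|<\rho^*$. By \eqref{eq:psibound}, the series $\psi_\La(x)=\sum_n\psi_{n,\La}(x)\rho^n$ converges uniformly on $\La$. By \eqref{eq:mayer},
\begin{equation}\label{eq:finite}
\Xi_\La(\rho e^{-\psi_\La})=\exp\Big\{|\La|\Big(\rho-\sum_{n\ge1}\frac n{n+1}\beta_n(\La)\rho^{n+1}\Big)\Big\},
\end{equation}
because both sides are holomorphic in the disc and have the same Taylor series.

It remains to replace the activity $\rho e^{-\psi_\La}$ by a constant. Let $0<\rho<\rho^*$ and $g=\psi_\La-\sum_n\beta_n\rho^n$. By \eqref{eq:psibound} and \eqref{eq:conv}, $\|g\|_\La\to0$. The function
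\[
\Phi(\tau)=|\La|^{-1}\log\Xi_\La\big(z(\rho)e^{-\tau g}\big),\qquad\tau\in\R,
\]
is convex and nonnegative. If $|\tau|\,\|g\|_\La\le1$, then
\[
\Big|\tau\sum_lg(x_l)\Big|\le|\La|^{1/2}\Big(\sum_iN_i^2\Big)^{1/2}\le\beta A\sum_iN_i^2+\frac{|\La|}{4\beta A}.
\]
For these $\tau$, assumption A gives $\Phi(\tau)\le(4\beta A)^{-1}+z(\rho)e^{\beta B}$. By \eqref{eq:convex}, $\Phi(1)-\Phi(0)\to0$ as $L\to\infty$. Together with \eqref{eq:finite} and part {\it i}, this proves \eqref{eq:P}. Finally $z'(0)=1$, so $z(\rho)$ has an analytic inverse near zero. \hfill$\Box$

\subsection{The canonical ensemble: proof of Theorem 1, part {\it iii}}

The potential $V^j$ is superstable and is $O(|x|^{-d-\gamma})$ at infinity. By the classical theory \cite[Section 3.4]{Ru}, its free energy $F^j(\rho)$ exists and is convex below the close packing density. Its pressure is the Legendre transform
\[
\beta P^j(z)=\sup_\rho\,\big(\rho\log z-\beta F^j(\rho)\big).
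\]
The proof of part {\it ii} applies to $V^j$, with the same $\rho^*$. For $0<\rho<\rho^*$ we have
\[
\sum_nn|\beta_n^j|\rho^n\le\frac{K\rho}{(1-\rho/r)^2}<1,
\]
so $\log z^j(\rho)$ has positive derivative. By \eqref{eq:P}, the derivative of $\beta P^j$ with respect to $\log z$ at $z^j(\rho)$ equals $\rho$. Hence $\rho^*$ does not exceed the close packing density, and $\beta F^j(\rho)=\rho\log z^j(\rho)-\beta P^j(z^j(\rho))$. This is \eqref{eq:F} for $V^j$.

Now fix $\rho$ and let $N/|\La|\to\rho$. For real $|\tau|\le1/\eta_j$, let $\Phi(\tau)$ be $|\La|^{-1}\log Z_\La(N)$ for the potential $V^{j,\tau}$. This function is convex. By \eqref{eq:ref} and \eqref{eq:split}, the potential $\beta V^{j,\tau}$ is stable with constant $b$, so $\Phi(\tau)\le e^b$. Also $\Phi(0)\to-\beta F^j(\rho)$, which is bounded uniformly in $j$. By \eqref{eq:convex},
\[
\limsup_{L\to\infty}\big|\Phi(1)+\beta F^j(\rho)\big|\le\eta_j\big(e^b+|\beta F^j(\rho)|\big).
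\]
The number $\Phi(1)$ refers to $V$ and does not depend on $j$. Let $j\to\infty$. Since $\beta_n^j\to\beta_n$ and $|\beta^j_n|\le Kr^{1-n}$, the numbers $\beta F^j(\rho)$ converge to the right side of \eqref{eq:F}. This completes the proof. \hfill$\Box$

\end{document}
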